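\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\Ccal}{\mathcal C}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{COR}[TEO]{Corollary}
\newtheorem{LEMMA}[TEO]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[TEO]{Definition}
\newtheorem{ES}[TEO]{Example}

\begin{document}

\title[Tilting modules and the telescope conjecture]{Tilting modules, universal localization and the telescope conjecture}
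\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the ring epimorphism $R\to S$ underlying a tilting module $S\oplus S/R$ is determined by finitely presented data. It is always a universal localization if $R$ has weak global dimension at most one. The same holds in global dimension two, provided that $S$ has flat dimension at most one on the other side. Over a noetherian ring of finite global dimension it is always a localization at perfect complexes. We then show that these bounds and hypotheses are needed. In particular, the telescope conjecture fails for a flat epimorphism from the right noetherian algebra $k\langle u,z\rangle/(uz,z^2)$, and for a flat epimorphism from a ring of global dimension three.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\lambda:R\to S$ be an injective ring epimorphism with $\Tor_1^R(S,S)=0$. By \cite{AS}, the right module $S\oplus S/R$ is tilting precisely when $S_R$ has projective dimension at most one. Since tilting classes are determined by finitely presented modules, one would like $\lambda$ to be determined by them as well, ideally as a universal localization. Angeleri H\"ugel and Archetti \cite{AA} proved this for Pr\"ufer domains, for finitely generated tilting modules over Artin algebras, and for perfect localizations of semihereditary rings.

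Further cases have been settled since. Krause and \v S\v tov\'\i\v cek \cite[Theorem 6.1]{KS} showed that all homological epimorphisms from a hereditary ring are universal localizations. Marks and Vit\'oria \cite[Theorem A]{MV}, and independently Chen and Xi \cite{CX}, reached the same conclusion over any ring when $S$ is a finitely presented module of projective dimension at most one. Over commutative noetherian rings, flat epimorphisms are universal localizations in the locally factorial case, but not in general \cite{AMSTV}.

Our first result needs neither commutativity nor any finiteness condition on $R$ or $S$.

\medskip
{\bf Theorem~\ref{small}.} \emph{Let $\lambda:R\to S$ be a ring epimorphism with $\Tor_1^R(S,S)=0$, $\pd S_R\le1$ and $\fd {}_RS\le 1$. Then $\lambda$ is a universal localization in each of the following cases:
\begin{enumerate}
\item $\lambda$ is injective and $R$ has weak global dimension at most one;
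\item $\lambda$ is injective and $R$ has right global dimension at most two;
\item $R$ is right semihereditary.
\end{enumerate}}
\smallskip

In cases (1) and (3) the condition on ${}_RS$ is automatic. So (3) contains the theorem of \cite{KS}, and (1) shows that over a ring of weak global dimension at most one \emph{every} tilting module $S\oplus S/R$ arises from universal localization.

\medskip

In higher dimension it is natural to replace maps between projective modules by arbitrary perfect complexes. We call a homological epimorphism \emph{compactly generated} if the kernel of $-\Lot_RS$ is generated by perfect complexes. This is what the telescope conjecture for the derived category of $R$ predicts. The conjecture is false in general \cite{Ke}, also for valuation domains \cite{BS}, and Frolov \cite{F} has recently given a smooth and proper counterexample. We prove that over regular noetherian rings it holds for all epimorphisms $R\to S$ which give rise to a tilting module $S\oplus S/R$.

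\medskip
{\bf Theorem~\ref{regular}.} \emph{Let $R$ be a right noetherian ring of finite right global dimension. Every ring epimorphism $\lambda:R\to S$ with $\Tor_1^R(S,S)=0$ and $\fd{}_RS\le1$ is compactly generated.}
\smallskip

If $R$ is noetherian on both sides, the bound on the flat dimension may be imposed on either side. Thus the theorem applies to all tilting modules $S\oplus S/R$ over Weyl algebras, over enveloping algebras of finite dimensional Lie algebras, and over Artin algebras of finite global dimension. It also implies that every perfect complex over $S$ is induced from $R$ (Corollary~\ref{Kzero}).

\medskip

Finally, we turn to perfect localizations, that is, to flat epimorphisms. Over a commutative ring these are always compactly generated, by Koszul complexes. We show that this fails for noncommutative rings, and that both hypotheses on $R$ in Theorem~\ref{regular} are needed even in the flat case.

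\medskip
{\bf Theorem~\ref{counter}} (short form). \emph{There are proper ring extensions $R\subset S$ such that $R\to S$ is a perfect localization, $S\oplus S/R$ is a tilting left $R$-module, and no non-zero perfect complex is annihilated by $-\Lot_RS$. One can achieve either of the following:
\begin{enumerate}
\item $R=k\langle u,z\rangle/(uz,z^2)$, which is right noetherian, and $S=M_2(k[x,x^{-1}])$;
\item $R$ has weak global dimension two and global dimension three, and $\fd S_R\le1$.
\end{enumerate}}
\smallskip

The second example shows that neither dimension bound in Theorem~\ref{small} can be raised. Examples~\ref{xy} and \ref{val} show that in case (2) the conditions on the two sides of $S$ cannot be dispensed with.

We do not obtain a criterion that covers all rings. Our methods do not decide the case of two-sided noetherian rings of infinite global dimension. For noetherian rings of global dimension at least three they yield compact generation, but not a universal localization.

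The positive results rest on the kernel of the map $V\to V\otimes_RS$, an idea taken from the hereditary case in \cite{KS}. When $S$ is a division ring, homological conditions close to ours occur in the criteria for Sylvester domains of Jaikin-Zapirain \cite{JZ} and of Henneke and L\'opez-\'Alvarez \cite{HL}.

\section{Preliminaries}

\subsection*{I. Notation}
Modules are right modules unless stated otherwise, and unadorned tensor products are taken over $R$. We write $\pd$ and $\fd$ for projective and flat dimension, and $D(R)$ for the unbounded derived category of all modules. A complex is \emph{perfect} if it is isomorphic in $D(R)$ to a bounded complex of finitely generated projective modules.

For $\Ccal\subseteq D(R)$, let $\Loc\Ccal$ be the smallest triangulated subcategory containing $\Ccal$ and closed under direct sums. It contains every module that has a resolution, possibly infinite, by direct sums of modules from $\Ccal$. In particular, it contains all direct limits of modules from $\Ccal$.

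\subsection*{II. Universal localization}
Let $\lambda:R\to S$ be a ring epimorphism. For every $S$-module $N$ the canonical map $N\to N\otimes S$ is bijective \cite[XI, 1.2]{St}. If $\Tor_1^R(S,S)=0$, then
\begin{equation}\label{torN}
\Tor_1^R(N,S)=0\quad\text{for all $S$-modules }N.
\end{equation}
Indeed, an exact sequence $0\to N'\to S^{(I)}\to N\to0$ of $S$-modules stays exact under $-\otimes S$, so $\Tor_1^R(N,S)$ is a quotient of $\Tor_1^R(S^{(I)},S)=0$.

For a set $\Sigma$ of maps between finitely generated projective modules, $R\to R_\Sigma$ denotes the universal localization at $\Sigma$, that is, the universal ring homomorphism making these maps invertible \cite[Theorem 4.1]{Sc}. It is a ring epimorphism. If $\Ucal$ is a set of finitely presented modules of projective dimension at most one, $R_\Ucal$ is the universal localization at their projective resolutions. If $\lambda$ is injective, so is every map that it inverts. Hence an injective universal localization is always of the form $R\to R_\Ucal$.

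\begin{LEMMA}\label{recognize}
Let $\lambda:R\to S$ be a ring homomorphism inverting $\Sigma$. If $\lambda\otimes R_\Sigma$ is bijective, then the induced map $R_\Sigma\to S$ is an isomorphism.
\end{LEMMA}
\begin{proof}
The induced map is the composition of $\lambda\otimes R_\Sigma$ with the multiplication $S\otimes R_\Sigma\to S$. The latter is bijective because $S$ is an $R_\Sigma$-module.
\end{proof}

\subsection*{III. Compactly generated epimorphisms}
A ring epimorphism $\lambda:R\to S$ is \emph{homological} if $\Tor_i^R(S,S)=0$ for all $i>0$. In this case
\[
\Kcal_\lambda=\{X\in D(R)\mid X\Lot S=0\}
\]
is a smashing subcategory of $D(R)$, see \cite[Section 14]{Kr}. Let $C_\lambda$ be the cone of $\lambda$, a complex of bimodules.

\begin{DEF}
A homological ring epimorphism $\lambda$ is \emph{compactly generated} if $\Kcal_\lambda=\Loc\Ccal$ for a set $\Ccal$ of perfect complexes.
\end{DEF}

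\begin{LEMMA}\label{symm}
The following are equivalent for a homological ring epimorphism $\lambda$.
\begin{enumerate}
\item $\lambda$ is compactly generated.
\item $C_\lambda\in\Loc\Ccal$ for a set $\Ccal$ of perfect complexes in $\Kcal_\lambda$.
\item $\lambda^{\rm op}:R^{\rm op}\to S^{\rm op}$ is compactly generated.
\end{enumerate}
\end{LEMMA}
\begin{proof}
We have $C_\lambda\in\Kcal_\lambda$, and $X\cong X\Lot C_\lambda[-1]$ for every $X\in\Kcal_\lambda$. As $X\in\Loc\{R\}$, it follows that $\Kcal_\lambda=\Loc\{C_\lambda\}$. This proves $(1)\Leftrightarrow(2)$.

$(3)\Rightarrow(1)$: Let $\Ccal$ be a set of bounded complexes of finitely generated projective left modules generating $\Kcal_{\lambda^{\rm op}}$. For $C\in\Ccal$ put $C^*=\Hom_R(C,R)$. Then $C^*\otimes S\cong\Hom_S(S\otimes C,S)$ is acyclic, so $C^*\in\Kcal_\lambda$.

Let $X\in\Kcal_\lambda$. By \cite[Lemma 1.7]{N} there is a triangle $X'\to X\to X''\to$ with $X'\in\Loc\{C^*\mid C\in\Ccal\}$ and with $\Hom_R(C^*,X'')\cong X''\otimes C$ acyclic for all $C\in\Ccal$. The second property gives $X''\Lot C_\lambda=0$, that is, $X''\cong X''\Lot S$. Since $X$ and $X'$ lie in $\Kcal_\lambda$, so does $X''$. Hence $X''=0$.

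The converse follows by symmetry.
\end{proof}

\subsection*{IV. Perfect localization}
The localizations of $R$ at perfect Gabriel topologies of right ideals are exactly the ring epimorphisms $R\to S$ with ${}_RS$ flat. We call them \emph{perfect localizations}. We will use the following criterion.

\begin{TEO}[{\cite[XI, 2.1]{St}}]\label{crit}
A ring extension $R\subseteq S$ is a perfect localization if and only if for each $s\in S$ there is a right ideal $I$ of $R$ with $sI\subseteq R$ and $IS=S$.
\end{TEO}

Let $R$ be an algebra of countable dimension over a field. Then all one-sided ideals are countably generated, so by \cite{J} the global dimension on either side exceeds the weak global dimension by at most one. Moreover, flat modules of countable dimension are countably presented, and so have projective dimension at most one \cite{J}.

\subsection*{V. Tilting modules}
All tilting modules have projective dimension at most one. We need two results from \cite{AS}, see also \cite[1.10 and 1.12]{AA}.

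\begin{TEO}\label{tilt}
\begin{enumerate}
\item Let $R\to S$ be an injective ring epimorphism with $\Tor_1^R(S,S)=0$. Then $S\oplus S/R$ is a tilting module if and only if $\pd S_R\le1$.
\item A tilting module $T$ is equivalent to one as in {\rm(1)} if and only if there is an exact sequence $0\to R\to T_0\to T_1\to0$ with $T_0,T_1\in\Add T$ and $\Hom_R(T_1,T_0)=0$.
\end{enumerate}
\end{TEO}

Following \cite{AA}, we say that $T$ \emph{arises from universal localization}, or \emph{from perfect localization}, if $R\to S$ in (2) can be chosen to be a localization of that kind.

\section{Tilting modules over rings of small dimension}

Given a ring epimorphism $\lambda:R\to S$ and a module $V$, we put
\[
t(V)=\Ker(V\to V\otimes S).
\]
When ${}_RS$ is flat, this is the torsion submodule for the associated Gabriel topology. Flat dimension one is enough to retain the properties that we need.

\begin{LEMMA}\label{key}
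Assume that $\Tor_1^R(S,S)=0$ and $\fd{}_RS\le1$. Let $V$ be a module and $Z=V/t(V)$. Then:
\begin{enumerate}
\item $\Tor_1^R(Z,S)=0$, and $V\otimes S\to Z\otimes S$ is bijective;
\item $t(V)\otimes S=0$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
View $Z$ as a submodule of $N=V\otimes S$. In the exact sequence
\[
\Tor_2^R(N/Z,S)\to\Tor_1^R(Z,S)\to\Tor_1^R(N,S)
\]
the first term vanishes since $\fd{}_RS\le1$, and the last one by \eqref{torN}. Next, the composition $V\otimes S\to Z\otimes S\to N\otimes S$ is bijective because $\lambda$ is a ring epimorphism. Its first factor is surjective, hence bijective. This proves (1). Statement (2) follows by tensoring $0\to t(V)\to V\to Z\to0$ with $S$.
\end{proof}

The next lemma takes the place of a chain condition.

\begin{LEMMA}\label{fg}
Let $\lambda$ be injective, and let $K$ be a submodule of a free module $E$ such that $E/K$ is flat. If the $S$-module $K\otimes S$ is finitely generated, then $K$ is finitely generated projective.
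\end{LEMMA}
\begin{proof}
Choose $x_1,\dots,x_n\in K$ such that the $x_i\otimes1$ generate $K\otimes S$. Since $E/K$ is flat, there is a homomorphism $\theta:E\to K$ fixing all $x_i$, by \cite[Theorem 4.23]{L}. Precomposing with the projection onto a finitely generated free summand that contains the $x_i$, we may assume that $\theta$ has finitely generated image.

The restriction $\theta|_K$ induces the identity on $K\otimes S$. Moreover $K\to K\otimes S$ is injective, because $E\to E\otimes S$ is. Thus $\theta|_K$ is the identity, and $K=\theta(E)$ is a finitely generated direct summand of $E$.
\end{proof}

\begin{TEO}\label{small}
Let $\lambda:R\to S$ be a ring epimorphism with $\Tor_1^R(S,S)=0$, $\pd S_R\le1$ and $\fd {}_RS\le 1$. Then $\lambda$ is a universal localization in each of the following cases:
\begin{enumerate}
\item $\lambda$ is injective and $R$ has weak global dimension at most one;
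\item $\lambda$ is injective and $R$ has right global dimension at most two;
\item $R$ is right semihereditary.
\end{enumerate}
\end{TEO}
\begin{proof}
Let $\Sigma$ be a set of representatives of all maps between finitely generated projective modules that are inverted by $\lambda$.

\smallskip
\emph{Step 1: A free model for the cone of $\lambda$.}
Every module of projective dimension at most one has a free resolution of length one, by Eilenberg's trick. Choose such a resolution $0\to F\to F_0\to S\to0$, and lift $\lambda$ to a map $R\to F_0$. We obtain a map of free modules
\[
d:F_1=F\oplus R\longrightarrow F_0 .
\]
For a ring homomorphism $R\to R'$, the map $d\otimes R'$ is bijective if and only if $\Tor_1^R(S,R')=0$ and $\lambda\otimes R'$ is bijective. Hence $d\otimes S$ is bijective. By Lemma~\ref{recognize} it suffices to prove that $d\otimes R_\Sigma$ is bijective.

\smallskip
\emph{Step 2: Finite pieces.}
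Fix bases of $F_1$ and $F_0$. Then $d$ is the direct limit of its restrictions $\alpha:P\to Q$, where $P$ and $Q$ are spanned by finitely many basis elements and $d(P)\subseteq Q$.

The map $P\otimes S\to F_1\otimes S\cong F_0\otimes S$ is a split monomorphism and factors through $\alpha\otimes S$. So $\alpha\otimes S$ is a split monomorphism, and $N_\alpha=\Coker(\alpha\otimes S)$ is a finitely generated projective $S$-module. The direct limit of the $N_\alpha$ is $\Coker(d\otimes S)=0$.

Now fix $\alpha:P\to Q$. As $N_\alpha$ is finitely generated, there is a larger restriction $\alpha':P'\to Q'$ such that $N_\alpha\to N_{\alpha'}$ is zero. Put
\[
K=\Ker(Q'\to N_{\alpha'}).
\]
Then $K$ contains both $Q$ and $d(P')$.

For $V=\Coker\alpha'$ we have $V\otimes S=N_{\alpha'}$ and $Q'/K\cong V/t(V)$. By Lemma~\ref{key}(1), the sequence
\[
0\to K\otimes S\to Q'\otimes S\to N_{\alpha'}\to0
\]
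is exact. Since $\alpha'\otimes S$ is injective, we conclude that
\begin{equation}\label{PK}
d\ \text{induces an isomorphism}\ P'\otimes S\cong K\otimes S .
\end{equation}

\smallskip
\emph{Step 3: There is a finitely generated projective submodule $L\subseteq K$ containing $Q+d(P')$ such that $P'\otimes S\to L\otimes S$ is bijective.}

The $R$-module $N_{\alpha'}$ is a direct summand of some $S^n$, so it has a free resolution $0\to G_1\to G_0\to N_{\alpha'}\to0$. Lifting $Q'\to N_{\alpha'}$ to $G_0$ identifies $K$ with the kernel of a map of free modules
\[
g:E=Q'\oplus G_1\longrightarrow G_0 .
\]

In case (1), $E/K$ is a submodule of $G_0$, hence flat. In case (2), $K$ is a second syzygy of $\Coker g$, hence a direct summand of some free module. In both cases Lemma~\ref{fg} applies, by \eqref{PK}, and we can take $L=K$.

In case (3), choose a finitely generated free summand $E_0$ of $E$ that contains the finitely generated submodule $Q+d(P')$ of $K$. Put $L=K\cap E_0$. The module $g(E_0)$ is projective since $R$ is right semihereditary. So $L$ is a direct summand of $E_0$, hence of $E$, hence of $K$. The isomorphism \eqref{PK} has its image in the summand $L\otimes S$ of $K\otimes S$. Therefore $P'\otimes S\to L\otimes S$ is bijective.

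\smallskip
\emph{Step 4: Conclusion.}
The map $\beta:P'\to L$ induced by $d$ belongs to $\Sigma$, up to isomorphism. Viewing maps as two-term complexes, the inclusion of $\alpha$ in $d$ factors through $\beta$. Since $\beta\otimes R_\Sigma$ is acyclic, the map $\alpha\otimes R_\Sigma\to d\otimes R_\Sigma$ is zero on homology. This holds for all $\alpha$, and homology commutes with direct limits. Hence $d\otimes R_\Sigma$ is acyclic, as required.
\end{proof}

In view of Theorem~\ref{tilt}, we obtain the following two consequences. The first was proved for Pr\"ufer domains in \cite[Theorem 4.10]{AA}.

\begin{COR}
Let $R$ be a ring of weak global dimension at most one. The following are equivalent for a tilting module $T$.
\begin{enumerate}
\item $T$ arises from universal localization.
\item There is an exact sequence $0\to R\to T_0\to T_1\to0$ with $T_0,T_1\in\Add T$ and $\Hom_R(T_1,T_0)=0$.
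\end{enumerate}
\end{COR}

The second is the analogue of \cite[Corollary 4.4]{AA} in dimension two.

\begin{COR}
Let $R$ be a ring of right global dimension at most two.
\begin{enumerate}
\item Every tilting module arising from perfect localization arises from universal localization.
\item Let $R\to S$ be an injective ring epimorphism with $\Tor_1^R(S,S)=0$. If $S\oplus S/R$ is tilting both as a left and as a right module, then $R\to S$ is a universal localization.
\end{enumerate}
\end{COR}

\section{Tilting modules over noetherian rings}

For a ring epimorphism $\lambda:R\to S$ with $\Tor_1^R(S,S)=0$ and $\fd{}_RS\le1$, we set
\[
\Ycal=\{Y\mid Y\otimes S=0=\Tor_1^R(Y,S)\}.
\]
Such an epimorphism is homological, and $\Ycal$ consists of the modules in $\Kcal_\lambda$.

\begin{PROP}\label{union}
Let $\lambda:R\to S$ be a ring epimorphism with $\Tor_1^R(S,S)=0$ and $\fd{}_RS\le1$.
\begin{enumerate}
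\item $\Ker\lambda$ and $\Coker\lambda$ belong to $\Ycal$.
\item If $R$ is right noetherian, then every $Y\in\Ycal$ is the directed union of its finitely generated submodules that belong to $\Ycal$.
\end{enumerate}
\end{PROP}
\begin{proof}
(1) We apply Lemma~\ref{key} to $V=R$, where $t(R)=\Ker\lambda$ and $Z=\lambda(R)$. It gives $\Ker\lambda\otimes S=0$, and we have $\Tor_1^R(\Ker\lambda,S)\cong\Tor_2^R(Z,S)=0$. It also shows that $Z\otimes S\to S\otimes S$ is bijective. As $\Tor_1^R(S,S)=0$, we obtain $S/Z\in\Ycal$.

(2) Every submodule $W$ of $Y$ satisfies $\Tor_1^R(W,S)=0$, because $\Tor_2^R(Y/W,S)$ and $\Tor_1^R(Y,S)$ vanish.

Let $V\subseteq Y$ be finitely generated. The direct limit of the modules $V'\otimes S$, taken over all finitely generated $V'\subseteq Y$, is $Y\otimes S=0$. So there is a finitely generated $V'\supseteq V$ such that $V\otimes S\to V'\otimes S$ is zero. This means that $V\subseteq t(V')$. The module $t(V')$ is finitely generated since $R$ is right noetherian. It belongs to $\Ycal$ by Lemma~\ref{key}(2) and the previous paragraph.
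\end{proof}

\begin{TEO}\label{regular}
Let $R$ be a right noetherian ring of finite right global dimension. Every ring epimorphism $\lambda:R\to S$ with $\Tor_1^R(S,S)=0$ and $\fd{}_RS\le1$ is compactly generated. More precisely, $\Kcal_\lambda$ is generated by the finitely generated modules in $\Ycal$.
\end{TEO}
\begin{proof}
Let $\Ccal$ be a set of representatives of the finitely generated modules in $\Ycal$. These are perfect complexes in $\Kcal_\lambda$. By Proposition~\ref{union}, both $\Ker\lambda$ and $\Coker\lambda$ lie in $\Loc\Ccal$. These are the homology modules of $C_\lambda$, so $C_\lambda\in\Loc\Ccal$. Now apply Lemma~\ref{symm}.
\end{proof}

\begin{COR}
Let $R$ be a left and right noetherian ring of finite global dimension. If $\lambda:R\to S$ is an injective ring epimorphism with $\Tor_1^R(S,S)=0$ such that $S\oplus S/R$ is a tilting module, then $\lambda$ is compactly generated.
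\end{COR}
\begin{proof}
We have $\fd S_R\le1$, so Theorem~\ref{regular} applies to $\lambda^{\rm op}$. We conclude by Lemma~\ref{symm}.
\end{proof}

In general, a compactly generated localization is surjective on perfect complexes only up to direct summands. Here no summands are needed.

\begin{COR}\label{Kzero}
In the situation of Theorem~\ref{regular}, every perfect complex over $S$ is isomorphic to $C\Lot S$ for a perfect complex $C$ over $R$. In particular, $K_0(R)\to K_0(S)$ is surjective.
\end{COR}
\begin{proof}
Let $\mathcal P$ be the category of perfect complexes in $\Kcal_\lambda$. Since $\fd{}_RS\le1$, every bounded complex $C$ gives rise to exact sequences
\[
0\to H_i(C)\otimes S\to H_i(C\Lot S)\to\Tor_1^R(H_{i-1}(C),S)\to0 .
\]
So $\mathcal P$ consists of the bounded complexes whose homology is finitely generated and lies in $\Ycal$. The standard t-structure therefore restricts to a bounded t-structure on $\mathcal P$. By \cite[Theorem 1.1]{AGH}, this implies $K_{-1}(\mathcal P)=0$.

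By Theorem~\ref{regular} and \cite[Theorem 2.1]{N}, the quotient of the category of perfect $R$-complexes by $\mathcal P$ is a dense triangulated subcategory of the category of perfect $S$-complexes. Hence there is an exact sequence $K_0(R)\to K_0(S)\to K_{-1}(\mathcal P)=0$, see \cite{Schl}. Finally, a dense triangulated subcategory whose Grothendieck group maps onto that of the ambient category is the whole category, by \cite[Theorem 2.1]{T}.
\end{proof}

For noetherian rings, the projective dimension in Theorem~\ref{small}(2) can be replaced by the flat dimension.

\begin{TEO}\label{noeth2}
Let $R$ be right noetherian of right global dimension at most two. Let $\lambda:R\to S$ be an injective ring epimorphism with $\Tor_1^R(S,S)=0$ such that $S$ has flat dimension at most one on both sides. Then $\lambda$ is a universal localization.
\end{TEO}
\begin{proof}
By Proposition~\ref{union}, $Y=S/R$ is the directed union of a set $\Ucal$ of finitely generated submodules belonging to $\Ycal$. We have $\fd Y\le1$, and $\fd Y/U\le2$ for all $U\in\Ucal$. Hence $\pd U=\fd U\le1$.

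Since $U\in\Ycal$, the projective resolution of $U$ is inverted by $\lambda$. Furthermore, $U\otimes R_\Ucal=0=\Tor_1^R(U,R_\Ucal)$ for all $U\in\Ucal$, so the same holds for $Y$. Thus $\lambda\otimes R_\Ucal$ is bijective, and Lemma~\ref{recognize} applies.
\end{proof}

\begin{COR}
Let $R$ be a semiprime left and right noetherian ring of global dimension at most two. Every injective perfect localization $R\to S$ is a universal localization.
\end{COR}
\begin{proof}
By Theorem~\ref{crit}, $S_R$ is an essential extension of $R_R$. So it embeds in the injective envelope of $R_R$, which is the classical quotient ring and is flat on both sides. Since $R$ has global dimension at most two, it follows that $\fd S_R\le1$. Now use Theorem~\ref{noeth2}.
\end{proof}

\section{Perfect localizations which are not universal}

Every perfect localization of a right semihereditary ring is a universal localization \cite[Proposition 4.3]{AA}. For injective localizations we now determine what remains of this in higher dimension. In dimension two, compact generation survives.

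\begin{PROP}\label{flat2}
Let $R$ have right global dimension at most two. Every injective perfect localization $\lambda:R\to S$ is compactly generated.
\end{PROP}
\begin{proof}
The modules $M$ with $M\otimes S=0$ form a hereditary torsion class containing $S/R$. Each element of such a module is annihilated by a finitely generated right ideal $I$ with $IS=S$. So $S/R$ has a resolution by direct sums of the corresponding modules $R/I$. By Lemma~\ref{symm}, it is enough to see that each $R/I$ is perfect.

Take an exact sequence $0\to K\to R^n\to R\to R/I\to0$. Then $K$ is projective. Since ${}_RS$ is flat, $K\otimes S$ is the kernel of a split epimorphism $S^n\to S$, so it is finitely generated. By Lemma~\ref{fg}, $K$ is finitely generated.
\end{proof}

However, such a localization need not be universal. From now on, $k$ is a field.

\begin{ES}\label{xy}
Consider the free module over $k[t,t^{-1}]$ with basis $\varepsilon_0,\varepsilon_1,\dots$, and let $e_{ab}$ be the matrix units in its endomorphism ring. Define endomorphisms $y$ and $y^*$ by
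\[
y\varepsilon_i=\varepsilon_{i+1},\qquad y^*\varepsilon_{i+1}=\varepsilon_i,\qquad y^*\varepsilon_0=0 .
\]
The elements $y^ay^{*b}$ and $t^ce_{ab}$, with $a,b\ge0$ and $c\in\mathbb Z$, span a $k$-algebra $S$. Let $R$ be the subalgebra generated by $y$ and $x=te_{00}$. We have $xy=0$, and the elements $y^a$ and $y^ax^b=t^be_{a0}$, $b\ge1$, are linearly independent. Hence
\[
R\cong k\langle x,y\rangle/(xy).
\]

\emph{The ring $R$ has global dimension at most two.} Let $\mathfrak a=(xy)\subseteq k\langle x,y\rangle$. Occurrences of $xy$ in a word never overlap, so $\mathfrak a/\mathfrak a^2$ is a free $R$-bimodule of rank one. Thus the standard exact sequence
\[
0\to\mathfrak a/\mathfrak a^2\to(R\otimes_kR)^2\to R\otimes_kR\to R\to0
\]
is a free bimodule resolution of length two.

\emph{The extension $R\subseteq S$ is a perfect localization.} Let $J=xR+yR$. Then $JS=S$, because $1=yy^*+x\,t^{-1}e_{00}$. The right ideal $J^n$ is generated by $y^n$ and the elements $t^{n-i}e_{i0}$ with $0\le i<n$. It follows that $y^ay^{*b}J^n\subseteq R$ for $n\ge b$, and that $t^ce_{ab}J^n\subseteq R$ for $n>\max(b,b-c)$. So Theorem~\ref{crit} applies.

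\emph{It is not a universal localization.} Let $U$ be a module with $U\otimes S=0$ and $\pd U\le1$. The annihilator $I$ of an element of $U$ satisfies $IS=S$, say $1=\sum r_js_j$ with $r_j\in I$. For large $n$ we get $J^n\subseteq\sum r_js_jJ^n\subseteq I$. Hence $x$ acts locally nilpotently on $U$.

On the other hand, $Ry\cong R/Rx$ and $Rx\cong R$ as left modules. So the kernel of $x$ on $U$ is
\[
\Tor_1^R(U,Ry)\cong\Tor_2^R(U,R/Ry)=0 .
\]
Thus $U=0$, and the only maps between finitely generated projective modules inverted by $S$ are the isomorphisms.

Since $S$ has countable dimension, $\pd{}_RS\le1$. Passing to opposite rings, we see that the hypothesis $\fd{}_RS\le1$ cannot be omitted from Theorem~\ref{small}(2).
\end{ES}

We come to our main counterexamples. Let $\Gamma$ be $\mathbb Z$ or $\mathbb Q$, and let $A$ be the group algebra $k[\Gamma]$ with basis $x^a$, $a\in\Gamma$. Let $V$ and $\m$ be the spans of the $x^a$ with $a\ge0$ and $a>0$, respectively. Put
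\[
S=M_2(A),\qquad J=\begin{pmatrix}\m&0\\ \m&0\end{pmatrix},\qquad R=k\cdot1+J\subset S .
\]
Then $R/J=k$. Taking the $(1,1)$-entry defines a surjective ring homomorphism $\pi:R\to V$ with kernel $\m e_{21}$. We regard $V$-modules as $R$-modules via $\pi$.

\begin{TEO}\label{counter}
Let $\lambda:R\to S$ be the inclusion.
\begin{enumerate}
\item $\lambda$ is a perfect localization, and $S\oplus S/R$ is a tilting left $R$-module.
\item $\Kcal_\lambda$ is non-zero and contains no non-zero perfect complex. In particular, $\lambda$ is neither compactly generated nor a universal localization.
\item If $\Gamma=\mathbb Z$, then $R\cong k\langle u,z\rangle/(uz,z^2)$ is right noetherian.
\item If $\Gamma=\mathbb Q$, then $\fd S_R\le1$. Moreover, $R$ has weak global dimension two, and global dimension three on both sides.
\end{enumerate}
\end{TEO}
\begin{proof}
(1) For $a>0$ let $I_a=x^ae_{11}R+x^ae_{21}R$. Then $I_aS=S$, because
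\[
1=x^ae_{11}\cdot x^{-a}e_{11}+x^ae_{21}\cdot x^{-a}e_{12}.
\]
For $s\in S$, the matrix $s\,x^ae_{i1}$ has zero second column, and its first column is $x^a$ times the $i$-th column of $s$. So $sI_a\subseteq J$ for large $a$, and $\lambda$ is a perfect localization by Theorem~\ref{crit}. As $S$ has countable dimension, $\pd{}_RS\le1$. Thus $S\oplus S/R$ is a tilting left module by Theorem~\ref{tilt}.

\smallskip
(2) Since $JS=S$, the module $k=R/J$ belongs to $\Kcal_\lambda$.

Let $C$ be a bounded complex of finitely generated projective modules such that $C\otimes S$ is acyclic. Then $C\otimes S$ is contractible, so $C\otimes M$ is acyclic for every left $S$-module $M$. Put $D=C\otimes V$. This is a bounded complex of finitely generated projective $V$-modules, and $C\otimes k=D\otimes_Vk$.

Let $F$ be the quotient field of $V$, and let $L$ be $A$ or $F$. The columns of length two over $L$ form a left $S$-module $M$. The columns with first entry zero form an $R$-submodule annihilated by $J$, and the quotient is the $V$-module $L$. So there is an exact sequence of left $R$-modules
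\[
0\to k\otimes_kL\to M\to L\to0 .
\]
As $C\otimes M$ is acyclic, we obtain
\begin{equation}\label{shift}
H_{i+1}(D\otimes_VL)\cong H_i(D\otimes_Vk)\otimes_kL\qquad\text{for all }i .
\end{equation}

The complex $D_\m$ consists of free modules over the local domain $V_\m$. The rank of a matrix over $V_\m$ cannot increase under reduction modulo $\m$. Hence
\begin{equation}\label{semi}
\dim_FH_i(D\otimes_VF)\le\dim_kH_i(D\otimes_Vk)\qquad\text{for all }i .
\end{equation}
Suppose that $D\otimes_Vk$ is not acyclic, and let $i$ be maximal with $H_i(D\otimes_Vk)\ne0$. Then $H_{i+1}(D\otimes_VF)\ne0$ by \eqref{shift}, which contradicts \eqref{semi}.

So $D\otimes_Vk$ is acyclic, and by \eqref{shift} so is $D\otimes_VA$. Now $A=V[x^{-1}]$, and $\m$ is the only prime ideal of $V$ containing $x$. Therefore $D$ is acyclic at all primes other than $\m$. It is also acyclic at $\m$, by Nakayama's lemma. Thus $D$ is acyclic.

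Finally, the left module $\Ker\pi=\m e_{21}$ is annihilated by $J$, so it is a direct sum of copies of $k$. Tensoring $C$ with $0\to\Ker\pi\to R\to V\to0$ shows that $C$ is acyclic.

In particular, $\lambda$ inverts no map between finitely generated projective modules other than the isomorphisms. Since $R\ne S$, it is not a universal localization.

\smallskip
(3) The elements $u=xe_{11}$ and $z=xe_{21}$ satisfy $uz=z^2=0$. The monomials $u^n$ and $zu^n$ with $n\ge0$ form a basis of $R$, which gives the stated presentation. Moreover, $R=k[u]\oplus zk[u]$ is a finitely generated right $k[u]$-module, so $R$ is right noetherian.

\smallskip
(4) Let $\Gamma=\mathbb Q$. Then $\m^2=\m$ and $J^2=J$. The ring $V$ is a directed union of the polynomial rings $k[x^{1/n}]$. So it is a B\'ezout domain, and torsion-free $V$-modules are flat over $V$.

\smallskip
\emph{Claim: every torsion-free $V$-module $L$ with $L\m=L$ is a flat right $R$-module.}

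We start with $L=\m$. A finitely generated submodule of $\m$ lies in $x^{2a}V$ for some $a>0$. The inclusion $x^{2a}V\to\m$ is the composition of the $R$-linear maps
\[
x^{2a}V\to R,\quad x^{2a}v\mapsto x^av\,e_{11},\qquad\text{and}\qquad R\to\m,\quad r\mapsto x^a\pi(r).
\]
So every map from a finitely presented $R$-module to $\m$ factors through $R$, and $\m$ is flat over $R$.

In general, $L$ is a direct limit of finitely generated free $V$-modules. Hence $L=L\m\cong L\otimes_V\m$ is a direct limit of finite direct sums of copies of $\m$. This proves the claim.

\smallskip
The right module $J$ is isomorphic to the $V$-module $\m\oplus\m$. It is therefore flat, and $\fd k_R\le1$.

Let $I$ be a right ideal of $R$. Then $IJ$ is a $V$-submodule of $J$ with $(IJ)\m=IJ^2=IJ$, so it is flat by the claim. As $I/IJ$ is a direct sum of copies of $k$, we get $\fd I\le1$. Thus $R$ has weak global dimension at most two. Since $R$ has countable dimension, its global dimension is at most three on both sides.

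Each of the two rows of $S$ is a right $R$-module. It contains the submodule $(A,0)\cong A$, which is flat by the claim, and the quotient is annihilated by $J$. Hence $\fd S_R\le1$.

It remains to see that the bounds are attained. The epimorphism $\lambda^{\rm op}$ is injective and satisfies the general hypotheses of Theorem~\ref{small}. By (2) it is not a universal localization, as this notion is left-right symmetric (dualize the inverted maps). So $R$ can have neither weak global dimension at most one nor left global dimension at most two. The right global dimension exceeds two by (2) and Proposition~\ref{flat2}.
\end{proof}

We close with the remaining hypothesis in Theorem~\ref{small}. The example is modelled on the homological epimorphisms of valuation domains described in \cite{BS}.

\begin{ES}\label{val}
Let $\Gamma=\mathbb Q$, and consider the injective ring homomorphism $V\to A\times k$. The B\'ezout domain $V$ has weak global dimension one and global dimension at most two. We have
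\[
k\Lot_VA=0,\qquad \Tor_1^V(k,k)=\m/\m^2=0 .
\]
So $V\to A\times k$ is a homological epimorphism of flat dimension one. It is not flat, hence it is not a universal localization, since universal localizations of commutative rings are flat \cite[Theorem 1.1]{AMSTV}. Thus the condition $\pd S_R\le1$ cannot be weakened to $\fd S_R\le1$ in any of the three cases of Theorem~\ref{small}.
\end{ES}

\end{document}
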